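# Poles and special values of the canonical invariants of reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berenstein and Burman proved that the elementary canonical invariants $e_k^{(c)}$ of $S_n$ have no pole at the singular value $c=1/n$, and found their value there. For every irreducible finite real reflection group we write $e_d^{(c)}$ as a weighted mean of polynomials independent of $c$. It follows that all real poles lie in an explicit subinterval of $(1/h,(d-2)/h)$. We compute the value at $c=1/h$ and show that the value at $c=(d-1)/h$ is Saito's flat coordinate. For $S_n$ we find the exact number of poles and their asymptotic positions. We also prove regularity at every $c=r/n$ when $n$ is large compared with $k$.

## 1. Setting and previous results

Let $W$ be an irreducible finite reflection group on a Euclidean space $V$ of dimension $\ell\ge2$. Let $S$ be its set of reflections, with unit roots $\alpha_s$, and let $d_1\le\dots\le d_\ell=h$ be its degrees. Put $P=\mathbb R[V]=\bigoplus P_j$ and $A=P^W=\bigoplus A_j$. Throughout, the parameter $c$ is the same for all reflections. The Dunkl operators

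$$\nabla_\xi=\partial_\xi-c\sum_{s\in S}\frac{\langle\alpha_s,\xi\rangle}{\langle\alpha_s,x\rangle}(1-s)$$

define a symmetric $W$-invariant form $(f,g)_c=(f(\nabla)g)(0)$, which is positive definite at $c=0$. By Dunkl, de Jeu and Opdam [DJO], it is degenerate exactly at the *singular values* $c=r/d_i$, where $r$ is a positive integer not divisible by $d_i$.

Fix basic invariants. In type $D_n$, take one of them to be $x_1\cdots x_n$ and the others to be even in each variable. Let $u$ be a basic invariant, of degree $d$, and let $\mathcal D\subset A_d$ be spanned by products of two invariants of positive degree. The *elementary canonical invariant* $e_d^{(c)}$ of [BB1, BB2] is the unique element of $u+\mathbb R(c)\otimes\mathcal D$ orthogonal to $\mathcal D$. For $d\le3$ it equals $u$, so we assume $d\ge4$.

For $S_n$, let $\bar e_k$ be the elementary symmetric polynomial $e_k$ evaluated at the variables $x_i-e_1/n$. The main result of [BB2] is the following.

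**Theorem** (Berenstein–Burman). *For $W=S_n$ and $u=\bar e_k$, the invariant $e_k^{(c)}$ has no pole at $c=1/n$, and $e_k^{(1/n)}=\bar e_k$.*

They also prove regularity at $c=1/h$ for general $W$. They propose the values there as the "elementary invariants" of $W$, but give no general formula for them. For $S_n$ they express $e_k^{(c)}$ through Dunkl operators up to an undetermined factor in $\mathbb C(c)$, which leaves the poles undetermined.

The other relevant results known to me are these.

- The form is positive definite for $c<1/h$ (see [ES]), so there are no poles in that range.
- At $c=0$ there are explicit formulas, due to Iwasaki [I] and, for all $W$, to Nakashima and Tsujie [NT].
- For $S_n$ and $c=-1$ the invariants are, up to scale, the matrix cumulants of Capitaine and Casalis. Their Schur expansion is given by Lacroix and Zuber [LZ].
- Saito's flat coordinates of degree $d$ span a complement $\mathcal T$ to $\mathcal D$ in $A_d$. Feigin and Silantyev [FS, Corollary 2.14 and §4] proved that

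$$\mathcal T=\{f\in A_d:\ \nabla_\xi\nabla_\eta f=0\text{ for all }\xi,\eta\}\qquad\text{at } c=(d-1)/h.\tag{1}$$

Apart from dihedral groups and low-degree examples, I know of no earlier result locating or counting the poles of $e_d^{(c)}$ beyond $c=1/h$.

## 2. New results

### All reflection groups

Put

$$h'=\max(d_{\ell-1},\,h/2)<h,\qquad I=\Big[\frac1{h'},\ \frac{d-2}{h}\Big].$$

Let $N=\sum_{s\in S}(1-s)$, and let $\Pi_\nu$ be the spectral projector of $N$ for the eigenvalue $\nu$. Define $\varphi:P_d\to\mathbb R$ by averaging over $W$ and then taking the coefficient of $u$. Let $X=\langle x,y\rangle$. A superscript $x$ or $y$ indicates the variable on which an operator acts.

For a sequence $\boldsymbol\nu=(\nu_2,\dots,\nu_{d-2})$ of **nonzero** eigenvalues of $N$, define

$$K_{\boldsymbol\nu}=X^2\,\Pi^x_{\nu_{d-2}}X\cdots X\,\Pi^x_{\nu_2}X^2,\qquad F_{\boldsymbol\nu}=\varphi^yK_{\boldsymbol\nu}\in A_d,\qquad w_{\boldsymbol\nu}=\varphi(F_{\boldsymbol\nu}).$$

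The operations are performed from right to left, with one factor $X$ between consecutive projectors. These objects do not depend on $c$. Finally put $\pi_{\boldsymbol\nu}(c)=\prod_{j=2}^{d-2}(j-c\nu_j)$.

**Theorem 1.**

(a) *If $F_{\boldsymbol\nu}\ne0$, then $w_{\boldsymbol\nu}>0$ and all roots of $\pi_{\boldsymbol\nu}$ lie in $I$. Summing over these $\boldsymbol\nu$,*

$$e_d^{(c)}=\frac{\sum F_{\boldsymbol\nu}/\pi_{\boldsymbol\nu}(c)}{\sum w_{\boldsymbol\nu}/\pi_{\boldsymbol\nu}(c)}.\tag{2}$$

*In particular, the value at $c=1/h$ is obtained by direct substitution.*

(b) *Every real pole of $e_d^{(c)}$ lies in the interior of $I$, and there is no pole at $c=\infty$. At any nonreal pole, $I$ subtends an angle of at least $\pi/(d-3)$.*

(c) *The value at $c=(d-1)/h$ is the Saito flat coordinate congruent to $u$ modulo $\mathcal D$.*

Thus regularity holds at every singular value outside the interior of $I$. This includes $1/h$, the next singular value $1/h'$, and all singular values greater than $1$.

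### Classical groups

Write a box of a Young diagram as $b=(i,j)$, with row $i\ge0$ and column $j\ge0$, and put $\chi(b)=j+ic$. For $\lambda\vdash k$, let $J_\lambda$ be the integral Jack polynomial with parameter $\alpha=-1/c$, and put $\mathsf J_\lambda=\alpha^{1-k}J_\lambda$. With $a$ and $l$ the arm and leg of $b$, set

$$\theta_\lambda=\prod_{b\in\lambda,\ b\ne(0,0)}\chi(b),\qquad H_\lambda=\prod_{b\in\lambda}(a+1-cl)(a-c(l+1)),\qquad T_\lambda(v)=\prod_{b\in\lambda}(\chi(b)-v).$$

The union of all diagrams of size $k$ is $\mathcal B=\{(i,j):(i+1)(j+1)\le k\}$. Let $\mathcal B_+$ be its subset with $j\ge1$. For $b=(i,j)\in\mathcal B_+$ put

$$c_b=\frac j{n-i},\qquad R_b(c)=\sum_{\lambda\vdash k,\ b\in\lambda}\frac{\theta_\lambda\,\mathsf J_\lambda}{H_\lambda\prod_{b'\in\lambda,\ b'\ne b}(\chi(b')-\chi(b))}.$$

For a symmetric polynomial $f$ of degree $k$, let $\operatorname{mon}f$ be $f$ divided by its $e_k$-coefficient in the basis of products of elementary symmetric polynomials.

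**Theorem 2.** *Let $W=S_n$, $4\le k\le n$ and $u=\bar e_k$.*

(a) $\displaystyle e_k^{(c)}=\operatorname{mon}\sum_{\lambda\vdash k}\frac{\theta_\lambda\mathsf J_\lambda}{H_\lambda T_\lambda(nc)}.$

(b) *For every $n\ge k$, the number of complex poles of $e_k^{(c)}$, counted with multiplicity, is exactly*

$$\delta_k=\sum_{m=2}^k\big(\lfloor k/m\rfloor-1\big).$$

*The real poles lie in $\big(\frac1{n-1},\frac{k-2}n\big)$. As $n\to\infty$, the poles multiplied by $n$ converge to the integers $r=1,\dots,\lfloor k/2\rfloor-1$, and $r$ occurs $\lfloor k/(r+1)\rfloor-1$ times.*

(c) *The form on symmetric polynomials of degree $k$ degenerates exactly at the points $c_b$, $b\in\mathcal B_+$. The function $R_b$ is regular at $c_b$. The invariant $e_k^{(c)}$ is regular at $c_b$ if and only if $R_b(c_b)$ has nonzero $e_k$-coefficient, and its value is then $\operatorname{mon}R_b(c_b)$.*

(d) *For fixed $k$ and all sufficiently large $n$, the invariant $e_k^{(c)}$ is regular at $c=r/n$ for every integer $r$.*

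(e) *The value at $c=\infty$ is*

$$\operatorname{mon}\ [t^k]\log\sum_{m=0}^n\frac{e_m\,t^m}{n(n-1)\cdots(n-m+1)},$$

*which is a multiple of the $k$-th finite free cumulant of [AP].*

Part (a) follows quickly from the known Jack expansion of the Bessel function. It is the starting point for the other parts.

**Theorem 3.** *Let $W=B_n$ with $2\le k\le n$, or $W=D_n$ with $n\ge4$ and $2\le k\le n-1$. For $u=e_k(x_1^2,\dots,x_n^2)$,*

$$e_{2k}^{(1/h)}=\Big(\operatorname{mon}\sum_{\lambda\vdash k}\frac{\mathsf J_\lambda}{H_\lambda T_\lambda(nc)}\Big|_{c=1/h}\Big)(x_1^2,\dots,x_n^2).$$

**Sharpness.** By the examples in [BB2], for $S_n$ the invariant $e_4^{(c)}$ has its pole at $\frac{n+1}{n(n-1)}$, and $e_5^{(c)}$ has its pole at $\frac{n+5}{n(n-1)}$. This agrees with $\delta_4=\delta_5=1$.

For $n=k=4$, the endpoints of $I=[1/3,1/2]$ are consecutive singular values, and the pole $5/12$ lies between them. So in general neither endpoint of $I$ can be moved inward to the next singular value. For $(n,k)=(7,5)$ the pole is the singular value $2/7$, so the hypothesis on $n$ in Theorem 2(d) cannot be dropped.

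## 3. Kernels and the spectrum of $N$

Let $E_j\in\mathbb R(c)\otimes P_j\otimes P_j$ be the inverse of the form on $P_j$, so that $(E_j(\cdot,y),f)_c=f(y)$. It is invariant under the diagonal action of $W$. Since $\nabla_i$ is adjoint to multiplication by $x_i$, we have $\nabla_i^xE_j=y_iE_{j-1}$. Also $\sum_i x_i\nabla_i=j-cN$ on $P_j$. Hence

$$(j-cN^x)E_j=XE_{j-1},\qquad E_0=1.\tag{3}$$

This recursion for the Dunkl kernel is standard; see for example [DDY].

Call a diagonally invariant $K\in P_j\otimes P_j$ *positive* if $K=\sum_a g_a(x)g_a(y)$ for some real polynomials $g_a$. Call it *definite* if in addition the $g_a$ span $P_j$. Multiplication by $X$ preserves both properties.

For diagonally invariant $K$ we have $s^xK=s^yK$ for each reflection $s$, so $N^xK=N^yK$. Since $\Pi_\nu$ is an idempotent polynomial in the central element $N$, the kernel

$$\Pi_\nu^xK=\Pi_\nu^yK=\Pi^x_\nu\Pi^y_\nu K\tag{4}$$

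is again diagonally invariant. Therefore $\Pi_\nu^x$ preserves positivity. Moreover, $\sum_\nu t_\nu\Pi_\nu^x$ preserves definiteness if $t_\nu>0$ for every eigenvalue $\nu$ on $P_j$.

**Lemma 4.** *$N$ acts on $P_1$ by $h$. Its kernel on $P$ is $A$, and all its nonzero eigenvalues are at least $h$.*

*Proof.* Let $\tau$ be an irreducible complex representation, and let $m(s)$ be the codimension of the fixed space of $s$ in $\tau$. Taking traces shows that $N$ acts on $\tau$ by $2\sum_{s\in S}m(s)/\dim\tau$.

A conjugacy class of reflections containing $r$ of the simple reflections $s_1,\dots,s_\ell$ has $rh/2$ elements. If there is only one class, this is the identity $|S|=\ell h/2$. In the remaining cases $B_n$, $F_4$ and $I_2(2m)$, the class sizes are $(n(n-1),n)$, $(12,12)$ and $(m,m)$, as required.

So $N$ acts on $\tau$ by $h\sum_i m(s_i)/\dim\tau$. For $\tau=V$ this is $h$. For nontrivial $\tau$ the fixed spaces of the $s_i$ have zero intersection, so $\sum_i m(s_i)\ge\dim\tau$. ∎

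**Lemma 5.** *For $j\ge2$, every eigenvalue of $N$ on $P_j$ is at most $jh'$.*

*Proof.* We first show that every eigenvalue is strictly less than $jh$. The operator $n_s=\langle\alpha_s,x\rangle\partial_{\alpha_s}$ is self-adjoint for $(\cdot,\cdot)_0$, has nonnegative integer eigenvalues, and satisfies $s=(-1)^{n_s}$. Thus $2n_s-(1-s)$ is positive semidefinite, with kernel $\ker\partial_{\alpha_s}^2$. By irreducibility, $\sum_s\alpha_s\otimes\alpha_s=\frac h2\,\mathrm{Id}$, so $\sum_s2n_s=jh$ on $P_j$. Therefore $N\le jh$, and $Nf=jhf$ forces $\partial_\alpha^2f=0$ for every root $\alpha$.

In that case the Hessian $B$ of $f$ at any point satisfies $B(\alpha,\alpha)=0$ for all roots. Applying this to $s_\alpha\beta$ gives $\langle\alpha,\beta\rangle B(\alpha,\beta)=0$. The span of the roots not orthogonal to $\alpha$ is stable under every reflection, because each root either lies in that span or is orthogonal to $\alpha$. So this span is $V$, and $B(\alpha,\cdot)=0$ for every root $\alpha$. Hence $B=0$, and $f=0$ because $j\ge2$.

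Now suppose the lemma fails. Take the least $j\ge2$ for which $P_j$ has an eigenvalue $\nu>jh'$. Then $c_0=j/\nu$ lies in $(1/h,1/h')$. This interval contains no number $r/d_i$, so all $E_i$ are regular at $c_0$.

At $c_0$, the kernel $-E_1=X/(hc_0-1)$ is definite. For $2\le i<j$, minimality of $j$ shows that $i-c_0N$ has positive eigenvalues on $P_i$. By (3) and induction, $-XE_{j-1}$ is definite. By (4), $\Pi_\nu^xXE_{j-1}\ne0$. But (3) gives

$$\Pi_\nu^xXE_{j-1}=(j-c_0\nu)\Pi_\nu^xE_j=0,$$

a contradiction. ∎

## 4. Proof of Theorem 1

Write $e=e_d^{(c)}$. It is orthogonal to $A_d\cap\ker\varphi$. Indeed, this space equals $\mathcal D$ unless $W=D_n$ has two basic invariants of degree $d$. In that case, changing the sign of $x_n$ preserves the form and $\mathcal D$. So $e$ has the parity of $u$ and is orthogonal to the other basic invariant.

By invariance of the form, $(e,f)_c=(e,e)_c\,\varphi(f)$ for all $f\in P_d$. Consequently

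$$\kappa:=\varphi^yE_d=\frac e{(e,e)_c},\qquad \omega:=\varphi(\kappa)=\frac1{(e,e)_c},\qquad e=\frac\kappa\omega.\tag{5}$$

**(a)** Iterating (3) gives

$$E_d=\sum_{\nu_1,\dots,\nu_d}\frac{\Pi_{\nu_d}X\cdots\Pi_{\nu_1}X}{\prod_{j=1}^d(j-c\nu_j)}.$$

By (4), each projector may be taken to act on $y$. We apply $\varphi^y$ and determine which terms survive.

- We have $\nu_1=h$ by Lemma 4, and $\Pi_hX=X$.
- We have $\nu_d=0$, because $\varphi=\varphi\Pi_0$. This projector may be omitted.
- The map $g\mapsto\varphi^y(Xg(y))$ from $P_{d-1}$ to $P_1$ is $W$-equivariant. It therefore kills every eigenspace of $N$ except that of $h$. So $\nu_{d-1}=h$, and this projector may also be omitted.
- Suppose $\nu_j=0$ for some $2\le j\le d-2$. After the next multiplication by $X$, the $y$-components lie in the $W$-stable ideal $A_+P_+$, where $+$ denotes positive degree. They remain in it at all later steps. The degree-$d$ part of this ideal averages into $\mathcal D$, so $\varphi^y$ kills the term.

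We obtain

$$\kappa=\frac1{d(1-hc)(d-1-hc)}\sum_{\boldsymbol\nu}\frac{F_{\boldsymbol\nu}}{\pi_{\boldsymbol\nu}(c)}.\tag{6}$$

Together with (5), this proves (2). Since $\kappa\ne0$, some $F_{\boldsymbol\nu}$ is nonzero.

By Section 3 the kernel $K_{\boldsymbol\nu}$ is positive, say $K_{\boldsymbol\nu}=\sum g_a(x)g_a(y)$. Then

$$F_{\boldsymbol\nu}=\sum\varphi(g_a)g_a,\qquad w_{\boldsymbol\nu}=\sum\varphi(g_a)^2.$$

So $F_{\boldsymbol\nu}\ne0$ implies $w_{\boldsymbol\nu}>0$. It also implies that each $\nu_j$ is an eigenvalue on $P_j$. Lemmas 4 and 5 give $h\le\nu_j\le jh'$, and hence $j/\nu_j\in I$.

**(b)** For real $c\notin I$, all the numbers $\pi_{\boldsymbol\nu}(c)$ in (2) have the same sign. So $e_d^{(c)}$ lies in the convex hull of the finitely many polynomials $F_{\boldsymbol\nu}/w_{\boldsymbol\nu}$, and is bounded on $\mathbb R\setminus I$. A rational function bounded on this set has no pole on its closure or at infinity.

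Let $c$ be nonreal, and suppose $I$ subtends an angle $\vartheta<\pi/(d-3)$ at $c$. We use the classical sector argument. The numbers $\pi_{\boldsymbol\nu}(c)=\prod_j\nu_j(j/\nu_j-c)$ are nonzero and lie in a common sector of opening $(d-3)\vartheta<\pi$. Their reciprocals lie in a sector of the same opening. So the denominator of (2) is nonzero.

**(c)** Put $c_0=(d-1)/h$, and let $\mathcal R\subset P$ be the radical of the form at $c_0$. It is graded and stable under the Dunkl operators. These operators kill its lowest nonzero component $\mathcal R_j$, where $j\ge1$, so $c_0N=j$ on that component. Lemma 4 gives $j\ge c_0h=d-1$.

Thus $\mathcal R_{d-2}=0$, and an element $f\in A_d$ lies in $\mathcal R$ if and only if all $\nabla_\xi\nabla_\eta f$ vanish. By (1), $\mathcal R\cap A_d=\mathcal T$.

By (b), $e_d^{(c)}$ is regular at $c_0$. Write its value as $t+g$ with $t\in\mathcal T$ and $g\in\mathcal D$. Both $t+g$ and $t$ are orthogonal to $\mathcal D$, so $g$ is too. It is also orthogonal to $\mathcal T\subset\mathcal R$. Hence $g$ is orthogonal to $A_d$ and, being invariant, to $P_d$. Therefore $g\in\mathcal T\cap\mathcal D=0$. ∎

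Since the weights $w_{\boldsymbol\nu}$ are positive, the leading terms at infinity do not cancel when $\varphi$ is applied to (6). Hence

$$\omega(c)\sim\gamma\,c^{\,1-d}\quad(c\to\infty),\qquad\gamma\ne0.\tag{7}$$

## 5. Proof of Theorem 2

Let $\Lambda_k$ be the space of symmetric functions of degree $k$. We identify it with the symmetric polynomials of degree $k$ in any number $n\ge k$ of variables.

The Dunkl operator in the direction $(1,\dots,1)$ is the ordinary derivative. So the translation-invariant polynomial $e_k^{(c)}$ is orthogonal to all multiples of $p_1=e_1$. It is therefore orthogonal to all products in $\Lambda_k$ of two symmetric polynomials of positive degree.

The coefficient of the power sum $p_k$, in the power-sum basis, is a fixed nonzero multiple of the coefficient of $e_k$. After rescaling $u$, we take $\varphi$ to be the coefficient of $p_k$. Then $\kappa$ is characterized by $(\kappa,f)_c=\varphi(f)$ for $f\in\Lambda_k$.

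We use the following known facts. The Jack scalar product is defined by $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda\alpha^{\ell(\lambda)}$.

**(J1)** The coefficients of $J_\lambda$ are polynomials in $\alpha$ [KS]. Moreover, by [St] and [M, VI.10],

$$\langle\mathsf J_\lambda,\mathsf J_\mu\rangle=\delta_{\lambda\mu}c^{-2}H_\lambda,\qquad J_\lambda(1^n)=\prod_{(i,j)\in\lambda}(n-i+\alpha j),\qquad J_\lambda\big|_{\alpha=0}=\prod_j\lambda'_j!\,e_{\lambda'_j}.$$

Taking the term linear in $n$ in the second formula gives $\varphi(\mathsf J_\lambda)=\theta_\lambda$.

**(J2)** The inverse of the Dunkl form on $\Lambda_k$ is the degree-$k$ part of the type $A$ Bessel function. By [BF] and [R, §4] it equals

$$\sum_{\lambda\vdash k}\frac{\alpha^kJ_\lambda(x)J_\lambda(y)}{\langle J_\lambda,J_\lambda\rangle J_\lambda(1^n)}.$$

Equivalently, if the operator $\mathsf T(v)$ is defined by $\mathsf T(v)\mathsf J_\lambda=T_\lambda(v)\mathsf J_\lambda$, then

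$$(f,g)_c=\langle\mathsf T(nc)f,g\rangle.\tag{8}$$

This holds for $c<0$, and hence identically in $c$.

**(a)** For the Jack product, $\varphi$ is represented by $-cp_k/k$. So $\kappa=\kappa(nc,c)$, where

$$\kappa(v,c):=-\frac ck\,\mathsf T(v)^{-1}p_k=c^2\sum_{\lambda\vdash k}\frac{\theta_\lambda\mathsf J_\lambda}{H_\lambda T_\lambda(v)}.\tag{9}$$

This proves (a).

Individual terms of (9) have poles at zeros of $H_\lambda$. The next lemma shows that these contribute no further poles to the sum.

**Lemma 6.** *Put $Q(v)=\prod_{b\in\mathcal B}(\chi(b)-v)$. Then $Q(v)\kappa(v,c)$ has coefficients in $\mathbb Q[c^{\pm1}][v]$.*

*Proof.* In the power-sum basis, $\mathsf T(v)$ is a matrix polynomial in $v$ of degree $k$, with leading coefficient $(-1)^k\mathrm{Id}$. By (8) in $m$ variables, $\mathsf T(mc)$ has entries in $\mathbb Q[c^{\pm1}]$ for $m=k,\dots,2k$. Lagrange interpolation shows that all coefficients of $\mathsf T(v)$ have entries in this ring. The same then holds for the expansion of $Q(v)\mathsf T(v)^{-1}$ in descending powers of $v$. This expansion is a polynomial, because every $T_\lambda(v)$ divides $Q(v)$. ∎

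**Lemma 7.** *The points $c_b$, $b\in\mathcal B_+$, are distinct. Put*

$$q(c)=\prod_{(i,j)\in\mathcal B_+}\big(j-(n-i)c\big).$$

*Then $q\kappa$ is polynomial in $c$ and is nonzero at every $c\in\mathbb C$.*

*Proof.* Suppose $j/(n-i)=j'/(n-i')$ for two different boxes of $\mathcal B_+$. We may assume $j<j'$. Then $n-i\le nj/(j+1)$, so $i\ge n/(j+1)$. This gives $(i+1)(j+1)>n\ge k$, a contradiction.

The polynomial $Q(nc)$ is a nonzero constant times $c^kq(c)$, and $\kappa$ is regular at $0$. So $q\kappa$ is polynomial by Lemma 6. Where $q\ne0$, it is nonzero because $(\kappa,p_k)_c=1$.

It remains to show that $\kappa$ has a pole at each $c_b$. Choose $\lambda\vdash k$ containing $b$. By (J1) and (8), $\mathsf J_\lambda$ is regular at $c_b$ and lies in the radical of the form there. If $\kappa$ were regular at $c_b$, then $\theta_\lambda=(\kappa,\mathsf J_\lambda)_c$ would vanish at $c_b$. But $\theta_\lambda>0$ for $c>0$. ∎

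**(b)** We have $e_k^{(c)}=q\kappa/(q\omega)$ up to a constant. By Lemma 7, its poles, with multiplicity, are exactly the zeros of the polynomial $q\omega$. By (7),

$$\deg(q\omega)=|\mathcal B_+|-(k-1)=\sum_{m=2}^k\lfloor k/m\rfloor-(k-1)=\delta_k.$$

The interval for the real poles comes from Theorem 1(b), with $h=n$ and $h'=n-1$.

Now fix $v\notin\mathbb Z$, put $c=v/n$, and let $n\to\infty$. If $\lambda$ has $m$ rows, then $\theta_\lambda$ and $H_\lambda$ vanish at $c=0$ to orders exactly $m-1$ and $m$. So the $\lambda$-term of

$$\omega=c^2\sum_\lambda\frac{\theta_\lambda^2}{H_\lambda T_\lambda(v)}$$

is $O(n^{-m})$. The term $\lambda=(k)$ gives $nk\,\omega(v/n)\to\prod_{r=1}^{k-1}(r-v)^{-1}$. Hence

$$nk\,(q\omega)(v/n)\longrightarrow\prod_{r=1}^{k-1}(r-v)^{\lfloor k/(r+1)\rfloor-1}.$$

Both sides are polynomials in $v$ of degree $\delta_k$. So their coefficients converge, and therefore so do their roots.

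**(c)** The first assertion follows from (8), because $\det\mathsf T(nc)=\prod_\lambda T_\lambda(nc)$ and the Dunkl form is nondegenerate at $0$.

Put $G(v,c)=(\chi(b)-v)\kappa(v,c)$. By Lemma 7, the only factor of $Q$ vanishing at the point $(nc_b,c_b)$ is $\chi(b)-v$. So $G$ is regular at this point by Lemma 6.

The lines $v=nc$ and $v=\chi(b)$ both pass through this point. Restricting to the first and using Lemma 7 shows that $G(nc_b,c_b)\ne0$. By (9), the restriction to the second is $c^2R_b(c)$. Thus $R_b$ is regular and nonzero at $c_b$, and $c_b^2R_b(c_b)=G(nc_b,c_b)$. Since $e_k^{(c)}=\operatorname{mon}G(nc,c)$, the claim follows.

**(d)** By (b), we may assume $1\le r\le k-1$. The rational function $\rho_r(c)=\varphi(R_{(0,r)}(c))$ does not depend on $n$. If it is not identically zero, then $\rho_r(r/n)\ne0$ for large $n$, and (c) gives regularity. So it suffices to show that $\rho_r(-1)\ne0$.

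At $c=-1$, $H_\lambda$ is the square of the hook product. If $\lambda$ has $t$ diagonal boxes, then $\theta_\lambda^2$ vanishes at $c=-1$ to order $2(t-1)$. The product $\prod_{b'\ne(0,r)}(\chi(b')-r)$ vanishes to order at most $t-1$. So only hook shapes contribute.

For the hook with arm $a\ge r$ and leg $l=k-1-a$, we have $\theta_\lambda^2/H_\lambda=k^{-2}$, and the product equals $(-1)^{l+r}(l+r)!\,(a-r)!$. Therefore

$$\rho_r(-1)=\frac1{k^2(k-1)!}\sum_{m=r}^{k-1}(-1)^m\binom{k-1}m=\frac{(-1)^r}{k^2(k-1)!}\binom{k-2}{r-1}\ne0.$$

**(e)** Let $\mu=\lambda'$ have $m$ parts, and let $\operatorname{aut}\mu$ be the product of the factorials of its multiplicities. Write $n^{\underline r}=n(n-1)\cdots(n-r+1)$. As $c\to\infty$,

$$\theta_\lambda\sim c^{k-m}(m-1)!\prod_i(\mu_i-1)!,\qquad \mathsf J_\lambda\sim(-c)^{k-1}\prod_i\mu_i!\,e_{\mu_i},$$

$$H_\lambda\sim(-c)^{2k-m}\operatorname{aut}\mu\prod_i\mu_i!\,(\mu_i-1)!,\qquad T_\lambda(nc)\sim(-c)^k\prod_i n^{\underline{\mu_i}}.$$

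Substituting in (9) gives

$$c^{k-1}\kappa\longrightarrow\sum_{\mu\vdash k}\frac{(-1)^{m-1}(m-1)!}{\operatorname{aut}\mu}\prod_i\frac{e_{\mu_i}}{n^{\underline{\mu_i}}}.$$

This is the stated coefficient of the logarithm, and its $e_k$-coefficient is nonzero. ∎

## 6. Proof of Theorem 3

The Dunkl operators of $D_n$ are those of $B_n$ with parameter $0$ on the sign changes. In both cases $e_{2k}^{(c)}$ is a symmetric polynomial in $x^2=(x_1^2,\dots,x_n^2)$.

The Jack expansion of the type $B$ Bessel function ([BF], [R, §4]) is equivalent to

$$\big(\mathsf J_\lambda(x^2),\mathsf J_\mu(x^2)\big)_c=\delta_{\lambda\mu}\,4^kc^{-2}H_\lambda\,T_\lambda(nc)\,T_\lambda(v).$$

Here $v=(n-1)c+c'-\frac12$, and $c'$ is the parameter on the sign changes. In both of our cases $v=(hc-1)/2$. As in (9), $e_{2k}^{(c)}$ is proportional to

$$\sum_{\lambda\vdash k}\frac{-v\,\theta_\lambda}{T_\lambda(v)}\cdot\frac{\mathsf J_\lambda(x^2)}{H_\lambda T_\lambda(nc)}.$$

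As $c\to1/h$, we have $v\to0$ and $T_\lambda(v)/(-v)\to\theta_\lambda(1/h)>0$. So the first factor tends to $1$.

Since $k\le n<h$, neither $H_\lambda$ nor $T_\lambda(nc)$ vanishes at $c=1/h$. The $\mathsf J_\lambda$ remain linearly independent there, because they are orthogonal for the Jack product and have nonzero norms. Hence the displayed sum tends to the sum in Theorem 3, and this limit is nonzero.

By Theorem 1(b), $e_{2k}^{(c)}$ is regular at $1/h$, and its $u$-coefficient is $1$. Its value is therefore the multiple of that limit with $u$-coefficient $1$. ∎
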